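# Short proofs for likelihood ratio monitoring of a general class of parameters

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this paper we give an elementary proof that the monitoring scheme of Dette and Gösmann has asymptotic level α and is consistent. Their limit theorem rests on a linearization that holds uniformly over all subsamples, and nearly all of the work lies in establishing it. For quantiles we obtain this linearization from a binomial tail bound and Kolmogorov's inequality, under a necessary and sufficient tail condition. For the variance we obtain it from the Cauchy–Schwarz inequality, without assuming bounded data. We also show that the linearization must cover subsamples of size one, since otherwise the limit theorem is false.

## 1 Introduction

Sequential change point analysis asks whether a parameter that was stable in a training sample remains so as new data arrive. In the framework of Chu et al. (1996), false alarms are controlled by means of an invariance principle. Dette and Gösmann (2020), abbreviated DG, proposed a detector that compares the estimates before and after every candidate change point. They also gave a self-normalized version in the spirit of Shao and Zhang (2010). Their results are quoted here with the numbering of the arXiv version.

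The proof that these detectors are valid has two parts. The first is a limit theorem (DG, Theorem 3.3), which *assumes* that the estimators can be linearized uniformly over all subsamples. The second, and by far the longer, establishes this linearization [see Gösmann et al. (2021) and Zhao et al. (2022) for later uses of such conditions].

For quantiles (DG, Theorem 4.4) the argument takes six lemmas, partly adapted from Wu (2005b). It involves the oscillation modulus of the empirical process, almost sure rates for the sample quantiles and three ranges of subsample sizes. For the variance (DG, Proposition 4.2) it uses a strong Gaussian approximation and a theorem on maximal standardized increments. Another route is the subsample delta method of Volgushev and Shao (2014). It requires weak convergence of the sequential empirical process, compact differentiability and a separate condition for short subsamples.

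In this paper we replace the second part by two short arguments that need none of these tools and give stronger results.

- **Quantiles.** The number of observations below the true quantile takes only $k+1$ values in a sample of size $k$. A union bound over these values turns the Bahadur remainder into a binomial deviation. One derivative at one point suffices, and the tail bound $O(x^{-\lambda})$, $\lambda>18/5$, is relaxed to the optimal $o(x^{-2})$.
- **Variance.** A deterministic inequality bounds the remainder by increments of two ordinary partial sum processes.

Rewriting inequalities for a quantile as inequalities for counts is classical [see Bahadur (1966), and Ghosh (1971) for the case of one derivative]. Binomial bounds for the remainder of a single sample also appear in Gribkova and Helmers (2011). Our contribution is a short version that yields the estimate over all subsamples.

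The first part is already brief in DG. We condense it into one inequality and correct its hypothesis, but the idea is theirs and we claim no essential simplification of that step.

Section 2 introduces the detector and Section 3 states the limit theory. Section 4 treats the mean, the variance and quantiles, and Section 5 concludes. All proofs are in the appendix, and none of them uses a result of DG.

## 2 Sequential change point testing

Let $\{X_t\}$ be a $d$-dimensional time series and $\theta$ an $\mathbb R^p$-valued functional of its marginal distribution. Write $\hat\theta_i^j$ for the value of $\theta$ at the empirical distribution of $X_i,\dots,X_j$, with $\hat\theta_i^j=0$ if $i>j$. The first $m$ observations are stable. Monitoring ends at time $m+Tm$, where $T>0$ is fixed and $Tm\in\mathbb N$.

For integers $0\le \ell\le z\le u$ put
$$
\tilde{\mathbb U}(\ell,z,u)=(u-z)(z-\ell)\big(\hat\theta_{\ell+1}^z-\hat\theta_{z+1}^u\big),\qquad \mathbb U(z,u)=\tilde{\mathbb U}(0,z,u).
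$$
Given an estimator $\hat\Sigma_m$ of the long-run variance, the detector is
$$
\hat D_m(k)=m^{-3}\max_{m\le z<m+k}\mathbb U(z,m+k)^\top\hat\Sigma_m^{-1}\,\mathbb U(z,m+k).
$$
An alarm is raised at the first $k\le Tm$ with $\hat D_m(k)>w(k/m)$. Throughout, the threshold $w:[0,T]\to(0,\infty)$ is nondecreasing. A quadratic form that would require inverting a singular matrix is set to zero.

## 3 Asymptotic properties

We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the supremum norm and $v^{\otimes2}=vv^\top$. The symbol $\Rightarrow$ denotes weak convergence, and $W$ is a standard $p$-dimensional Brownian motion. Let
$$
\Delta_3=\{(r,s,t):0\le r\le s\le t\le T+1\},\qquad \Delta=\{(s,t):1\le s\le t\le T+1\}.
$$

### 3.1 Weak convergence

For a stationary series with marginal distribution $F$, let $\xi_t=\mathcal{IF}(X_t,F,\theta)$ be the influence function evaluated at $X_t$. Define
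$$
S(k)=\sum_{t=1}^k\xi_t,\qquad R_{i,j}=\hat\theta_i^j-\theta(F)-\frac{S(j)-S(i-1)}{j-i+1}.
$$

**Assumption 3.1** *The series $\{X_t\}$ is strictly stationary, and $\{\xi_t\}$ satisfies the invariance principle: for a covariance matrix $\Sigma$,*
$$
x_m(s):=m^{-1/2}S(\lfloor ms\rfloor)\Rightarrow\Sigma^{1/2}W(s)\quad\text{in }\ell^\infty([0,T+1],\mathbb R^p).
$$

By rescaling, the length of the time interval is immaterial.

**Assumption 3.2** *As $n\to\infty$,*
$$
\rho_n:=\max_{1\le i\le j\le n}(j-i+1)|R_{i,j}|=o_{\mathbb P}(\sqrt n).
$$

For a path $x$ define
$$
Lx(r,s,t)=(t-s)\big(x(s)-x(r)\big)-(s-r)\big(x(t)-x(s)\big).
$$
With $B(s,t)=tW(s)-sW(t)$, expanding gives $LW(r,s,t)=B(s,t)+B(r,s)-B(r,t)$. In particular, $LW(0,s,t)=B(s,t)$.

**Theorem 3.3** *Under Assumptions 3.1 and 3.2,*
$$
U_m(r,s,t):=m^{-3/2}\,\tilde{\mathbb U}(\lfloor mr\rfloor,\lfloor ms\rfloor,\lfloor mt\rfloor)\Rightarrow\Sigma^{1/2}LW(r,s,t)\quad\text{in }\ell^\infty(\Delta_3,\mathbb R^p).
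$$

**Remark 3.4** DG state Assumption 3.2 for $i<j$ only. With that wording the theorem is false (see Example 4.4). Including $i=j$ loses nothing: under their assumptions, the conclusion of Theorem 3.3 implies $\max_{i\le n}|R_{i,i}|=o_{\mathbb P}(\sqrt n)$. Our statement therefore covers every case in which theirs is true.

**Corollary 3.5** *If in addition $\Sigma$ is positive definite and $\hat\Sigma_m\to\Sigma$ in probability, then*
$$
\max_{1\le k\le Tm}\frac{\hat D_m(k)}{w(k/m)}\Rightarrow\Lambda:=\sup_{(s,t)\in\Delta}\frac{|B(s,t)|^2}{w(t-1)}.
$$

Under the alternative we need no condition on the joint behavior of the two phases.

**Assumption 3.6** *Let $c\in(1,T+1)$. The observations up to time $\lfloor mc\rfloor$, and those after it, are distributed as stretches of two stationary series with different values of $\theta$. Each series satisfies Assumptions 3.1 and 3.2, and the matrix $\Sigma_1$ of the first is positive definite.*

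**Theorem 3.7** *If Assumption 3.6 holds and $\hat\Sigma_m\to\Sigma_1$ in probability, then $\max_{k\le Tm}\hat D_m(k)/w(k/m)\to\infty$ in probability.*

### 3.2 Self-normalization

The detector $\hat D_m^{\rm SN}(k)$ is obtained by replacing $\hat\Sigma_m$, inside the maximum, by $m^{-4}\mathbb V(z,m+k)$, where
$$
\mathbb V(z,u)=\sum_{j=1}^z\tilde{\mathbb U}(0,j,z)^{\otimes2}+\sum_{j=z+1}^u\tilde{\mathbb U}(z,j,u)^{\otimes2}.
$$
For a function $U$ on $\Delta_3$ put
$$
N_U(s,t)=\int_0^sU(0,r,s)^{\otimes2}\,dr+\int_s^tU(s,r,t)^{\otimes2}\,dr .
$$

**Theorem 3.8** *(a) Under Assumptions 3.1 and 3.2 with $\Sigma$ positive definite,*
$$
\max_{1\le k\le Tm}\frac{\hat D^{\rm SN}_m(k)}{w(k/m)}\Rightarrow\Lambda^{\rm SN}:=\sup_{(s,t)\in\Delta}\frac{B(s,t)^\top N_{LW}(s,t)^{-1}B(s,t)}{w(t-1)}.
$$
*(b) Under Assumption 3.6 the left-hand side tends to infinity in probability.*

To pass from these limits to the level of the tests one needs the following fact, which DG use tacitly.

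**Proposition 3.9** *Neither $\Lambda$ nor $\Lambda^{\rm SN}$ has an atom at $1$. Hence, if $w$ is chosen so that the relevant limit exceeds $1$ with probability $\alpha$, the false alarm probability tends to $\alpha$.*

## 4 Some specific change point problems

### 4.1 Changes in the mean and the variance

Call $X_t=g(\varepsilon_t,\varepsilon_{t-1},\dots)$, with i.i.d. $\varepsilon_t$, a physical system. Let $X_t'$ be obtained by replacing $\varepsilon_0$ with an independent copy, and put $\delta_{t,a}=(\mathbb E|X_t-X_t'|^a)^{1/a}$.

Like DG, we use the following standard result. A centered, square integrable physical system with $\sum_t\delta_{t,2}<\infty$ satisfies the invariance principle, and $\Sigma$ is its long-run variance [see Wu (2005a), Theorem 3, and Jirak (2013) for vector-valued sequences]. This settles the mean, for which $R_{i,j}=0$.

For the variance, $\theta(F)=\operatorname{vech}\operatorname{Cov}(X_1)$, where vech lists the entries on and above the diagonal. With $Y_t=X_t-\mathbb EX_t$ we have $\xi_t=\operatorname{vech}(Y_t^{\otimes2}-\mathbb EY_t^{\otimes2})$.

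**Proposition 4.1** *Let $\{X_t\}$ be strictly stationary and square integrable. If $\{Y_t\}$ and $\{\xi_t\}$ each satisfy the invariance principle, then Assumptions 3.1 and 3.2 hold for the variance. This is the case for every physical system with $\mathbb E|X_1|^4<\infty$ and $\sum_t\delta_{t,4}<\infty$.*

Applied to each phase, this contains Proposition 4.2 of DG, where $g$ is bounded and $\delta_{t,4}$ decays geometrically.

### 4.2 Quantiles

Let $d=1$, $\beta\in(0,1)$ and $q=\theta(F)=\inf\{x:F(x)\ge\beta\}$. The estimator $\hat q_i^j$ from a block of $k=j-i+1$ observations is the $\lceil\beta k\rceil$-th smallest of them. If $f=F'(q)>0$, then $F(q)=\beta$ and
$$
R_{i,j}=\hat q_i^j-q-\frac{M_{i,j}}{kf},\qquad M_{i,j}=\sum_{t=i}^j\big(\beta-I\{X_t\le q\}\big).
$$

**Theorem 4.2** *Let $\{X_t\}$ be i.i.d., let $F$ be differentiable at $q$ with $f=F'(q)>0$, and fix $k_0\in\mathbb N$. Then*
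$$
\max_{\substack{1\le i\le j\le n\\ j-i+1\ge k_0}}(j-i+1)|R_{i,j}|=o_{\mathbb P}(\sqrt n)\tag{4.1}
$$
*if and only if*
$$
\mathbb P\big(|\hat q_1^{k_0}|>x\big)=o(x^{-2})\quad\text{as }x\to\infty.\tag{4.2}
$$

For $k_0=1$, condition (4.2) reads $\mathbb P(|X_1|>x)=o(x^{-2})$, so this case contains Theorem 4.4 of DG. Assumption 3.1 holds with $\Sigma=\beta(1-\beta)/f^2$ by Donsker's theorem. Section 3 therefore gives the following result.

**Corollary 4.3** *Let the observations be independent. Suppose that the distribution function in each phase has tails $o(x^{-2})$ and a positive derivative at its $\beta$-quantile, and that $\hat\Sigma_m$ is consistent. With thresholds as in Proposition 3.9, both tests have asymptotic level $\alpha$ and are consistent against a change of the quantile at time $\lfloor mc\rfloor$, $1<c<T+1$.*

**Example 4.4** Take the median of i.i.d. observations with $\mathbb P(X_1>x)=x^{-3/2}$ for $x\ge1$. Then $\hat q_1^2=\min(X_1,X_2)$ has tail $x^{-3}$, so (4.1) holds with $k_0=2$. Both assumptions of DG are thus satisfied as printed. However, for $1\le k\le Tm$,
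$$
m^{-3/2}|\mathbb U(m+k-1,m+k)|\ge m^{-1/2}\big|\hat q_1^{m+k-1}-X_{m+k}\big|.
$$
The medians $\hat q_1^j$ converge almost surely, whereas $m^{-1/2}\max_{k\le Tm}X_{m+k}\to\infty$ in probability. Hence $\|U_m\|\to\infty$ in probability. With any consistent $\hat\Sigma_m$, the detector $\hat D_m$ raises a false alarm with probability tending to one.

## 5 Conclusion and outlook

The validity of likelihood ratio monitoring for the mean, the variance and quantiles follows from ordinary invariance principles and elementary inequalities. For quantiles, the tails of the distribution matter only through the shortest subsamples. It would be of interest to find equally short arguments for quantiles of dependent data, and for the almost sure remainder condition in the open-end theory of Gösmann et al. (2021).

## A Technical details

### A.1 The limit theorems

In this subsection $n=(T+1)m$.

**Proof of Theorem 3.3.** By the definition of the remainders, $|\tilde{\mathbb U}(\ell,z,u)-LS(\ell,z,u)|\le n\rho_n$ for $u\le n$. Rounding changes each of the factors $t-s$ and $s-r$ by at most $1/m$. Therefore
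$$
\|U_m-Lx_m\|\le\frac{(T+1)\rho_n}{\sqrt m}+\frac{4\|x_m\|}{m}=o_{\mathbb P}(1).
$$
Since $L$ is a bounded linear map, $Lx_m\Rightarrow\Sigma^{1/2}LW$. ∎

**Proof of Corollary 3.5 and Theorem 3.8(a).** As $w$ is nondecreasing, each of the two statistics equals
$$
\sup_{(s,t)\in\Delta}\frac{U_m(0,s,t)^\top A_m(s,t)^{-1}U_m(0,s,t)}{w(t-1)}.\tag{A.1}
$$
Here $A_m=\hat\Sigma_m$ for the first, and $A_m(s,t)=m^{-4}\mathbb V(\lfloor ms\rfloor,\lfloor mt\rfloor)=N_{U_m}(s,t)$ for the second. Jointly with $U_m$, these matrices converge to $\Sigma$ and to $\Sigma^{1/2}N_{LW}\Sigma^{1/2}$, respectively. The limits are continuous on the compact set $\Delta$. Both claims thus follow from the continuous mapping theorem once we know that, almost surely, $N_{LW}$ is positive definite on all of $\Delta$.

If $v^\top N_{LW}(s,t)v=0$ for some $(s,t)\in\Delta$, then $v^\top B(r,s)=0$ for all $r\le s$. So $v^\top W$ is linear on $[0,1]$, and $v$ is orthogonal to the vectors $LW\big(\frac{i-1}p,\frac{i-1/2}p,\frac ip\big)$, $1\le i\le p$. These are independent nondegenerate Gaussian vectors and almost surely span $\mathbb R^p$. Hence $v=0$. ∎

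**Proof of Theorems 3.7 and 3.8(b).** Put $Y=U_m(0,c,T+1)$ and $A=A_m(c,T+1)$. The two estimators in $Y$ converge to different limits, so $|Y|\to\infty$ in probability. If $A$ is positive definite, (A.1) is at least $|Y|^2/(w(T)\operatorname{tr}A)$.

It remains to see that $A=O_{\mathbb P}(1)$ and that $A$ is positive definite with probability tending to one. For $\hat\Sigma_m$ this follows from its consistency. In the self-normalized case, each of the two integrals in $A$ involves only one phase, and so is $O_{\mathbb P}(1)$ by Theorem 3.3. The second is positive semidefinite, and the first converges weakly to the positive definite matrix $\Sigma_1^{1/2}N_{LW}(c,c)\Sigma_1^{1/2}$. ∎

The last proof involves estimators based on one observation at only four positions, where they are $O_{\mathbb P}(1)$ by stationarity. Consistency therefore also holds with DG's wording of Assumption 3.2.

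### A.2 The uniform linearization

**Proof of Proposition 4.1.** Let $\sigma^2=\mathbb E|Y_1|^2$. For a block $\{i,\dots,j\}\subset\{1,\dots,n\}$ of length $k$ put
$$
a=\Big|\sum_{t=i}^jY_t\Big|,\qquad b=\Big|\sum_{t=i}^j\big(|Y_t|^2-\sigma^2\big)\Big|,\qquad y=\frac{a^2}k .
$$
We have $R_{i,j}=-\operatorname{vech}(\bar Y^{\otimes2})$, where $\bar Y$ is the block mean. Hence $k|R_{i,j}|\le y$.

The invariance principle gives $a=O_{\mathbb P}(\sqrt n)$ uniformly over all blocks. So $y=O_{\mathbb P}(n^{1/4})$ uniformly over the blocks with $k>n^{3/4}$.

For the other blocks, the Cauchy–Schwarz inequality gives $y\le k\sigma^2+b$. Multiplying by $y$ yields $y^2\le\sigma^2a^2+by$, and thus
$$
y\le\sigma a+b .
$$
Now $|Y_t|^2-\sigma^2$ is a sum of coordinates of $\xi_t$. So $a/\sqrt n$ and $b/\sqrt n$ are norms of increments, over time spans of at most $n^{-1/4}$, of processes with continuous weak limits. They are therefore uniformly $o_{\mathbb P}(1)$, which proves Assumption 3.2.

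For a physical system, Hölder's inequality gives $(\mathbb E|\xi_t-\xi_t'|^2)^{1/2}\le2(\mathbb E|Y_1|^4)^{1/4}\delta_{t,4}$. Also $\delta_{t,2}\le\delta_{t,4}$, so both invariance principles hold. ∎

For quantiles we use Chernoff's bound for a binomial variable $Z$ [see Janson et al. (2000), Theorem 2.1]:
$$
\mathbb P(|Z-\mathbb EZ|\ge y)\le2\exp\Big(-\frac{y^2}{2\,\mathbb EZ+y}\Big),\qquad y>0.\tag{A.2}
$$

**Lemma A.1** *Let $\{X_t\}$ be i.i.d. with $f=F'(q)>0$, and let $0<\varepsilon<1$. For all sufficiently large $k$,*
$$
\mathbb P\Big(kf|R_{1,k}|>\varepsilon\big(|M_{1,k}|+\sqrt k\big)\Big)\le(4k+6)\,e^{-\varepsilon^2\sqrt k/26}.
$$

*Proof.* Write $M=M_{1,k}$ and $Z(x)=\sum_{t=1}^k(I\{X_t\le x\}-I\{X_t\le q\})$. Up to its sign, $Z(x)$ is binomial. By the definition of the sample quantile,
$$
\hat q_1^k\le x\iff Z(x)\ge M.\tag{A.3}
$$
By (A.2), $\mathbb P(|M|>k^{3/4})\le2e^{-\sqrt k/3}$. Fix one of the at most $k+1$ possible values $s$ of $M$ with $|s|\le k^{3/4}$, and define the nonrandom numbers
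$$
a=|s|+\sqrt k,\qquad x_\pm=q+\frac{s\pm\varepsilon a}{kf}.
$$
Since $|x_\pm-q|\le4k^{-1/4}/f$, differentiability at $q$ gives
$$
\mathbb EZ(x_\pm)=k\big(F(x_\pm)-F(q)\big)=(s\pm\varepsilon a)(1+o(1))
$$
uniformly in $s$. As $|s\pm\varepsilon a|\le2a$, for large $k$ we have
$$
\mathbb EZ(x_+)\ge s+\varepsilon a/2,\qquad \mathbb EZ(x_-)\le s-\varepsilon a/2,\qquad|\mathbb EZ(x_\pm)|\le3a .
$$
If $M=s$ and $kf|R_{1,k}|>\varepsilon a$, then $\hat q_1^k>x_+$ or $\hat q_1^k<x_-$. By (A.3) this forces $Z(x_+)<s$ or $Z(x_-)\ge s$. By (A.2), each of these two events has unconditional probability at most
$$
2\exp\Big(-\frac{\varepsilon^2a^2/4}{6a+a/2}\Big)\le2e^{-\varepsilon^2\sqrt k/26}.
$$
Summing over $s$ proves the lemma. ∎

**Proof of Theorem 4.2.** Assume (4.2) and fix $\varepsilon\in(0,1)$. Write $k=j-i+1$.

*Blocks with $k>n^{1/4}$.* There are at most $n^2$ of them. By Lemma A.1, outside an event of probability at most $n^2(4n+6)e^{-\varepsilon^2n^{1/8}/26}\to0$, they all satisfy
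$$
kf|R_{i,j}|\le\varepsilon\Big(2\max_{u\le n}|M_{1,u}|+\sqrt n\Big).
$$
The bracket does not depend on $\varepsilon$ and is $O_{\mathbb P}(\sqrt n)$ by Kolmogorov's maximal inequality. As $\varepsilon$ is arbitrary, these blocks contribute $o_{\mathbb P}(\sqrt n)$.

*Blocks with $k_0\le k\le n^{1/4}$.* Here $|M_{i,j}|\le n^{1/4}$, so it suffices to bound $k|\hat q_i^j-q|$. Put $G(x)=\mathbb P(X_1-q>x)$ and $r_k=k-\lceil\beta k\rceil+1$. The event $\hat q_1^k-q>x$ means that at least $r_k$ observations exceed $q+x$. Hence
$$
G(x)^{r_k}\le\mathbb P(\hat q_1^k-q>x)\le2^kG(x)^{r_k}.
$$
The left inequality and (4.2) show that $\eta_n:=\sup_{x\ge\varepsilon n^{1/4}}x^2G(x)^{r_{k_0}}\to0$.

The sequence $r_k$ is nondecreasing and grows linearly, so we can fix $\gamma\in(0,1)$ with $\gamma^{r_k}\le4^{-k}$ for all $k$. Once $G(\varepsilon n^{1/4})\le\gamma$, the probability that some short block has $k(\hat q_i^j-q)>\varepsilon\sqrt n$ is at most
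$$
n\sum_{k_0\le k\le n^{1/4}}2^kG\Big(\frac{\varepsilon\sqrt n}k\Big)^{r_k}\le\frac{\eta_n}{\varepsilon^2}\sum_{k\ge k_0}k^22^k\gamma^{\,r_k-r_{k_0}}\longrightarrow0 .
$$
The same argument, with $G(x)=\mathbb P(X_1-q<-x)$ and $r_k=\lceil\beta k\rceil$, bounds $k(q-\hat q_i^j)$. This proves (4.1).

*Necessity.* Apply (4.1) to $\lfloor n/k_0\rfloor$ disjoint blocks of length $k_0$. They are independent and have $|M_{i,j}|\le k_0$, so
$$
\big(1-\mathbb P(|\hat q_1^{k_0}|>\sqrt n)\big)^{\lfloor n/k_0\rfloor}\to1 .
$$
Thus $n\,\mathbb P(|\hat q_1^{k_0}|>\sqrt n)\to0$, and (4.2) follows by monotonicity. ∎

### A.3 Two supplements

The following points are not treated in DG, and the proofs above do not depend on them.

**Proof of the implication in Remark 3.4.** The process $LW$ is continuous and vanishes for $s=t$. If $U_m$ and $Lx_m$ both converge to $\Sigma^{1/2}LW$, it follows that
$$
\tilde{\mathbb U}(0,i-1,i)-LS(0,i-1,i)=(i-1)(R_{1,i-1}-R_{i,i})
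$$
is $o_{\mathbb P}(m^{3/2})$ uniformly in $m<i\le m+Tm$. DG's assumption makes $(i-1)R_{1,i-1}$ negligible. Hence $\max_{m<i\le m+Tm}|R_{i,i}|=o_{\mathbb P}(\sqrt m)$, and stationarity gives the claim. ∎

**Proof of Proposition 3.9.** We use the standard method of slicing Wiener measure along lines [see Davydov et al. (1998)]. Write either limit as $\Phi(W)$, where $\Phi(x)=\sup_\Delta g_x(s,t)/w(t-1)$ and $g_x$ is the corresponding quadratic form in $Lx(0,s,t)$. The functional $\Phi$ is defined and continuous on an open set of continuous paths that has full Wiener measure. Replacing $w$ by its left-continuous version does not change $\Phi$, and the supremum is then attained by upper semicontinuity.

Suppose that $\Phi(x)=1$, attained at $(s,t)$. Then $s<t$. Adding to $x$ the path $r\mapsto\varepsilon\min(r,s)Lx(0,s,t)$ leaves $N_{Lx}(s,t)$ unchanged and multiplies $Lx(0,s,t)$ by $1+\varepsilon s(t-s)$. So the Fréchet derivative of $y\mapsto g_y(s,t)$ at $x$ is nonzero. By density it is positive in the direction of some polynomial path $h$ with rational coefficients and $h(0)=0$. Thus $x$ belongs to the Borel set
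$$
E_h=\{y:\Phi(y)=1,\ \Phi(y+\varepsilon h)>1\text{ for all small }\varepsilon>0\}.
$$
On any line parallel to $h$, the points of $E_h$ are isolated from the right, and hence form a countable set. The Gaussian variable $\zeta=\int h'^\top dW\big/\int|h'|^2$ is independent of $W-\zeta h$. Fubini's theorem gives $\mathbb P(W\in E_h)=0$, and there are only countably many $h$. ∎
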